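\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Spectral multipliers via a local substitute for the resolvent]
{Spectral multipliers via a local substitute for the resolvent
on non-homogeneous metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15, 47A60, 47F05.}
\keywords{Spectral multipliers, finite propagation speed,
resolvent type estimates, non-doubling spaces.}

\begin{abstract}
We give a short proof of the theorem of Chen, Sikora and Yan that finite
propagation speed and a resolvent type estimate imply spectral multiplier
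bounds on metric measure spaces without the doubling condition. We replace
the resolvent by an elementary function of the operator which has the same
size but finite range. The theorem then follows by Fourier inversion.
No subordination formula, analytic continuation, Bessel asymptotics or
dyadic decomposition is used. A short additional argument improves both
exponents in the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space and let $L$ be a non-negative
self-adjoint operator on $L^2(X)$. The spectral theorem assigns to each
bounded Borel function $F$ a bounded operator $F(L)$ on $L^2(X)$. A spectral
multiplier theorem tells how smooth $F$ has to be for this operator to act
on $L^p(X)$ as well. Most such theorems require the measure $\mu$ to be
doubling, see for example \cite{COSY, DOS}.

In \cite{CSY} Chen, Sikora and Yan found a theorem which requires neither
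doubling nor uniform $L^p$ bounds for the semigroup $e^{-tL}$. They applied
it to manifolds with ends, to Schr\"odinger operators with strongly
subcritical potentials and to the $L^p$ independence of the spectrum. For
later results under other assumptions see \cite{COSY2} for doubling spaces
and \cite{CLY} for manifolds with ends.

The proof in \cite{CSY} has three preparatory steps. {\it First}, following
\cite{BCS}, the Gaussian is written as an average of dilates of the Fourier
transform of $(1-x^2)_+^a$. {\it Second}, this subordination formula is
continued to complex time. {\it Third}, the asymptotics of Bessel functions
are used to match the decay of that Fourier transform to the order of the
resolvent. The purpose of this note is to replace all three steps by the
calculus identity
\begin{equation}\label{id}
\frac{\cosh 1-\cos\lambda}{1+\lambda^2}=\int_0^1\sinh(1-v)\cos(v\lambda)\,dv .
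\end{equation}
Evaluate both sides at $\lambda=\sqrt{tL}$. The left side shows that the
resulting operator smooths as the resolvent does, and the right side shows
that it has finite range. A power of it therefore turns the wave propagator
into an operator bounded on every $L^p(X)$. Since the function \eqref{id} has
{\it no real zeros}, we can divide a multiplier by this power and expand the
quotient in waves.

Write $V_r(x)=V(x,r)=\mu(B(x,r))$ for the volume of the open ball $B(x,r)$.
The same symbol $V_r$ denotes multiplication by this function. The finite
propagation speed property \eqref{fs} is recalled in Section~\ref{sec2}.
The result to be proved is \cite[Theorem 1.1]{CSY}.

\begin{theorem}\label{main}
Let $L$ be a non-negative self-adjoint operator with property \eqref{fs}.
Let $\sigma>0$ and $\kappa\ge0$, and assume that
\begin{equation}\label{R}\tag{$R_{\sigma,\kappa}$}
\|V_t^{1/2}(I+t^2L)^{-\sigma}\|_{2\to\infty}\le C(1+t^2)^\kappa,
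\qquad t>0.
\end{equation}
Then the following estimates hold for all $1\le p\le\infty$ and $t>0$.

i) For every $\xi\in\R$,
\begin{equation}\label{est1}
\|e^{i\xi tL}e^{-tL}\|_{p\to p}
\le C(1+\xi^2)^{\sigma+\kappa+1/4}(1+t)^\kappa .
\end{equation}

ii) If $s>2\sigma+2\kappa+1$ and $F\in H^s(\R)$ is supported in $[-1,1]$, then
\begin{equation}\label{est2}
\|F(tL)\|_{p\to p}\le C_s(1+t)^\kappa\|F\|_{H^s}.
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec2} and~\ref{sec3}. Apart from the
spectral theorem, it uses only Fourier inversion, the Cauchy-Schwarz
inequality, and the theorems of Plancherel and Riesz-Thorin.
Section~\ref{sec4}, which is not needed for Theorem~\ref{main}, removes the
term $1/4$ from \eqref{est1} and saves half a derivative in \eqref{est2}.

Several ingredients are borrowed. Expanding functions of $\sqrt L$ in waves
of finite speed goes back to Cheeger, Gromov and Taylor \cite{CGT}, see also
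\cite{Si}. Deriving multiplier theorems from bounds for a regularised wave
propagator is a known scheme \cite{Kr, Mu}, and division by the Fourier
transform of a compactly supported function is classical in the theory of
convolution equations \cite{Eh}. From \cite{CSY} we keep the estimate of an
operator of finite range by its weighted $L^2\to L^\infty$ norm, the
factorisation through the resolvent, and the standard passage from i) to ii).
All three are proved below. Our contribution is the use of the zero-free
function \eqref{id} in place of subordination.

\section{Finite propagation speed and a local substitute for the resolvent}
\label{sec2}

{\bf Conventions.} As usual, $X$ is separable and $\mu$ is a $\sigma$-finite
Borel measure. We shall divide by $V_r$. This function is positive almost
everywhere by separability. It is finite almost everywhere by \eqref{R},
because $(I+r^2L)^{-\sigma}$ has dense range. The norm $\|T\|_{p\to p}$ is
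computed on $L^2\cap L^p$, and operators are extended to $L^\infty$ by duality
from $L^1$. Elements of $H^s(\R)$, $s>1/2$, are taken to be continuous, and
$\widehat g(u)=\int_\R g(\lambda)e^{-iu\lambda}\,d\lambda$.

\medskip

{\bf Finite propagation speed.} For a bounded operator $T$ on $L^2(X)$, the
notation $\supp T\subseteq D_r$ means that $\langle Tf_1,f_2\rangle=0$ for all
open balls $B_1,B_2$ with $d(B_1,B_2)>r$ and all $f_i\in L^2(B_i)$. The finite
propagation speed property is the condition
\begin{equation}\label{fs}\tag{FS}
\supp\cos(r\sqrt L)\subseteq D_r \quad\text{for all } r>0.
\end{equation}

The next lemma is the Cauchy-Schwarz step of \cite{CSY}, stated without
integral kernels.

\begin{lemma}\label{loc}
If $T$ is bounded and self-adjoint on $L^2(X)$ and $\supp T\subseteq D_r$, then
$$
\|T\|_{p\to p}\le\|V_{4r}^{1/2}T\|_{2\to\infty},\qquad 1\le p\le\infty .
$$
\end{lemma}

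\begin{proof}
Call the right side $M$. Let $f\in L^2\cap L^\infty$, $B=B(x_0,r)$ and
$B'=B(x_0,3r)$. The complement of $B'$ is covered by countably many balls of
radius $r/2$ at distance greater than $r$ from $B$, so $Tf=T(\chi_{B'}f)$ on
$B$. For $x\in B$ we have $B'\subseteq B(x,4r)$. Hence, for almost every
$x\in B$,
$$
|Tf(x)|\le M\,V(x,4r)^{-1/2}\|\chi_{B'}f\|_2\le M\|f\|_\infty .
$$
Countably many balls $B$ cover $X$, which settles the case $p=\infty$.
Duality and interpolation give the other cases.
\end{proof}

{\bf The substitute for the resolvent.} Identity \eqref{id} is checked by
integrating by parts twice. Fix an integer $k\ge\sigma$ and put
\begin{equation}\label{phi}
\phi(\lambda)=\Big(\frac{\cosh1-\cos\lambda}{1+\lambda^2}\Big)^k,
\qquad\text{so that}\qquad 0<\phi(\lambda)\le 3^k(1+\lambda^2)^{-\sigma}.
\end{equation}
By \eqref{id} and the formula $2\cos a\cos b=\cos(a+b)+\cos(a-b)$, the product
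$\phi(\lambda)\cos(u\lambda)$ is an integral, against a finite measure, of the
functions $\cos(v\lambda)$ with $0\le v\le k+|u|$. Thus \eqref{fs} gives
\begin{equation}\label{supp}
\supp\big(\phi(\sqrt{tL})\cos(u\sqrt{tL})\big)\subseteq D_{(k+|u|)\sqrt t},
\qquad t>0,\ u\in\R .
\end{equation}

\section{The regularised wave propagator - proof of the main result}
\label{sec3}

Throughout the rest of the note we write
$$
\beta=2\sigma+2\kappa,\qquad A=\sqrt{tL},\qquad W_u=\phi(A)\cos(uA).
$$
Constants do not depend on $t$, $u$, $\xi$, $p$ or $F$. Operator integrals
are weak integrals on $L^2(X)$, and their $L^p$ norms are estimated by
pairing with functions in $L^2\cap L^{p'}$.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with $W_u$. Put $r=4(k+|u|)\ge1$. By \eqref{supp}, Lemma~\ref{loc},
\eqref{R} and \eqref{phi},
\begin{equation}\label{wave}
\begin{aligned}
\|W_u\|_{p\to p}
&\le\|V_{r\sqrt t}^{1/2}(I+r^2tL)^{-\sigma}\|_{2\to\infty}\,
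\sup_{\lambda}\,(1+r^2\lambda^2)^\sigma\phi(\lambda)\\
&\le C(1+r^2t)^\kappa r^{2\sigma}
\le C(1+t)^\kappa(1+|u|)^\beta .
\end{aligned}
\end{equation}

To obtain i), divide the multiplier by $\phi$, that is, set
$$
g(\lambda)=\frac{e^{i\xi\lambda^2}e^{-\lambda^2}}{\phi(\lambda)}
=e^{i\xi\lambda^2}\cdot
\frac{(1+\lambda^2)^ke^{-\lambda^2}}{(\cosh1-\cos\lambda)^k}.
$$
Since $\cosh 1>1$, the last fraction is a Schwartz function, and it does not
depend on $\xi$. With $R=(1+\xi^2)^{1/2}$, the Leibniz rule gives
\begin{equation}\label{der}
|g^{(j)}(\lambda)|\le C_jR^j(1+\lambda^2)^{-1},\qquad j=0,1,2,\dots
\end{equation}
As $g$ is even, Fourier inversion yields
\begin{equation}\label{inv}
e^{i\xi tL}e^{-tL}=\phi(A)g(A)=\frac1{2\pi}\int_\R\widehat g(u)\,W_u\,du .
\end{equation}
Fix an integer $N>\beta+1/2$. Using $1+|u|\le R(1+|u|/R)$, then the
Cauchy-Schwarz inequality, Plancherel's theorem and \eqref{der}, we get
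\begin{align*}
\int_\R|\widehat g(u)|(1+|u|)^\beta\,du
&\le R^\beta\big\|(1+|u|/R)^{\beta-N}\big\|_2\,
\big\|(1+|u|/R)^N\,\widehat g\big\|_2\\
&\le CR^{\beta+1/2}\big(\|g\|_2+R^{-N}\|g^{(N)}\|_2\big)
\le CR^{\beta+1/2}.
\end{align*}
Together with \eqref{wave} and \eqref{inv}, this is \eqref{est1}.

For ii), let $G(\lambda)=e^\lambda F(\lambda)$. On the support of $F$ the
factor $e^\lambda$ agrees with a fixed function in $C_c^\infty(\R)$, so
$\|G\|_{H^s}\le C_s\|F\|_{H^s}$. We have
$F(tL)=\frac1{2\pi}\int_\R\widehat G(\xi)e^{i\xi tL}e^{-tL}\,d\xi$, and so by
\eqref{est1} and the Cauchy-Schwarz inequality
\begin{equation}\label{last}
\|F(tL)\|_{p\to p}\le C(1+t)^\kappa\|G\|_{H^s}
\Big(\int_\R(1+\xi^2)^{\beta+1/2-s}\,d\xi\Big)^{1/2}.
\end{equation}
The integral converges because $s>\beta+1$.
\end{proof}

\section{Improved exponents}\label{sec4}

The term $1/4$ in \eqref{est1} comes from taking absolute values in
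\eqref{inv}. It disappears if the waves are first grouped dyadically, as is
done on doubling spaces in \cite{COSY, GHS}.

\begin{theorem}\label{better}
Under the assumptions of Theorem~\ref{main},
\begin{equation}\label{est3}
\|e^{i\xi tL}e^{-tL}\|_{p\to p}\le C(1+\xi^2)^{\sigma+\kappa}(1+t)^\kappa
\end{equation}
for all $1\le p\le\infty$, $t>0$ and $\xi\in\R$. Moreover, \eqref{est2} holds
for every $s>2\sigma+2\kappa+1/2$.
\end{theorem}

\begin{proof}
Let $m$ be an even Schwartz function with
$\supp\widehat m\subseteq[-\rho,\rho]$, where $\rho\ge1$. By Fourier inversion
and \eqref{supp}, $\supp\phi(A)m(A)\subseteq D_{(k+\rho)\sqrt t}$. The
computation \eqref{wave} with $r=4(k+\rho)$, applied to the real and
imaginary parts of $m$, gives
\begin{equation}\label{band}
\|\phi(A)m(A)\|_{p\to p}\le C(1+t)^\kappa\rho^\beta\|m\|_\infty .
\end{equation}

Keep $g$, $R$ and $N$ from Section~\ref{sec3}. Choose an even Schwartz
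function $\eta$ such that $\widehat\eta$ is supported in $[-1,1]$ and equals
$1$ near the origin. Put $g_\rho(\lambda)=\int g(\lambda-y/\rho)\eta(y)\,dy$.
The function $\eta$ has integral one and its higher moments vanish, so
Taylor's formula and \eqref{der} give $\|g-g_\rho\|_\infty\le C(R/\rho)^N$.
Hence $g=\sum_{j\ge0}m_j$ uniformly, where $m_0=g_R$ and
$m_j=g_{2^jR}-g_{2^{j-1}R}$ for $j\ge1$. These are even Schwartz functions with
$$
\|m_j\|_\infty\le C2^{-jN},\qquad \supp\widehat{m_j}\subseteq[-2^jR,2^jR].
$$
By \eqref{band},
$$
\|\phi(A)g(A)\|_{p\to p}\le C(1+t)^\kappa\sum_{j\ge0}(2^jR)^\beta2^{-jN}
\le C(1+t)^\kappa R^\beta,
$$
which is \eqref{est3}. If \eqref{est3} is used in place of \eqref{est1}, the
exponent in the integral in \eqref{last} becomes $\beta-s$. That integral
converges for $s>\beta+1/2$.
\end{proof}

\begin{remark}{\rm
(A). The exponent $\sigma+\kappa$ in \eqref{est3} cannot be lowered by any
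fixed positive amount. Indeed, $L=-\Delta$ on $\R^n$ satisfies \eqref{R} with
$\kappa=0$ and every $\sigma>n/4$, while the explicit Gaussian kernel gives
$\|e^{i\xi tL}e^{-tL}\|_{1\to1}=(1+\xi^2)^{n/4}$.

(B). On doubling spaces of dimension $n$, and for $\kappa=0$, the bound with
exponent $n/4$ is known from \cite[Corollary 4.16]{CouS}. The loss of $1/4$ in
\eqref{est1} relative to that bound is discussed in \cite[Section 5.4]{CSY}.
Theorem~\ref{better} shows that this loss is not caused by the absence of
doubling.
}\end{remark}

\end{document}
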